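\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Odd Perfect Quaternary Sequences\\ Have Length at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\boldmath
We prove that an odd perfect sequence over $\{\pm1,\pm i\}$ has length $1$, $2$, or $4$, as L\"uke, Schotten, and Hadinejad-Mahram conjectured in 2003. Equivalently, no negacyclic Hadamard matrix with these entries has order greater than four. More generally, for every power of two $K\geq4$ we determine all lengths of $K$-phase sequences that are perfect with respect to a wrap-around factor of order $K/2$ or $K$. It follows that no proper subgroup of the quaternion group $Q_8$ supports long odd perfect sequences, and that a conjecture of Blake on twisted $Q_8$-sequences holds. We also show that a perfect three-phase sequence whose length is not divisible by $27$ has length $1$, $3$, or $9$. The proofs extend the alternating product method behind the recent solution of the circulant Hadamard conjecture.
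\end{abstract}

\section{Introduction}

A sequence is \emph{perfect} if it is orthogonal to each of its nontrivial cyclic shifts. It is \emph{odd perfect} if the same holds when the entries that wrap around are negated. Both kinds of sequence are used in synchronization and radar, where a small alphabet of phases is desirable~\cite{lsh}. The basic question is how long such a sequence can be once the alphabet is fixed.

The sequences of Heimiller~\cite{heimiller} and Frank~\cite{frank} are perfect and have length $K^2$ over the $K$th roots of unity, and Mow~\cite{mow} conjectured that this length cannot be exceeded. The case $K=2$ is the circulant Hadamard conjecture, which was proved in a 2026 preprint of OpenAI~\cite{openai}. For odd perfect sequences the binary case is much easier, and the longest example has length two. L\"uke, Schotten, and Hadinejad-Mahram~\cite{lsh} conjectured in 2003 that over the quaternary alphabet $\{\pm1,\pm i\}$ the longest example has length four.

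The situation is very different over the quaternion group $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. Bright, Kotsireas, and Ganesh~\cite{bkg} constructed odd perfect $Q_8$-sequences in every length $2^t$, and interleaved sequences of this kind to obtain perfect sequences and Williamson sequences in the same lengths. Blake~\cite{blake} recently gave a second construction and examined how far it can be carried out over roots of unity. Whether the quaternary subalphabet could also supply long odd perfect sequences remained open.

In this paper we prove the conjecture of L\"uke, Schotten, and Hadinejad-Mahram. The proof is not particular to four phases. Let $K\geq4$ be a power of two, and suppose that the entries that wrap around are multiplied by a root of unity $\lambda$ of order $K/2$. We show that $K$-phase sequences that are perfect in this sense exist exactly in the lengths $1$, $2$, and $4$ (see Section~\ref{sec:main}). The conjecture is the case $K=4$. If $\lambda$ has order $K$, an elementary argument shows that only length one occurs. Section~\ref{sec:cons} gives the consequences for quaternion sequences, nega Williamson sequences, and interleaving constructions.

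We also consider Mow's conjecture for $K=3$. We prove it for all lengths not divisible by $27$, with no condition on the other prime factors of the length (see Section~\ref{sec:three}).

We borrow the central idea of~\cite{openai}: a suitable alternating product of Fourier coefficients is forced to be a root of unity (see Section~\ref{sec:criterion}). In the binary problem the relevant Fourier coefficients become units at the prime $2$ after division by two, and the final contradiction in~\cite{openai} rests on this. For odd perfect quaternary sequences of length divisible by four no such normalization is available, since the valuations at $2$ are unknown and may vary with the frequency. The main new step is to compare the sequence with a Galois conjugate of itself, in a way that does not require knowing these valuations.

\section{Preliminaries}\label{sec:prelim}

We first put perfect and odd perfect sequences in a common framework. We then list the facts about valuations that we need and apply them to compressions of a sequence. Throughout, $x^*$ is the complex conjugate of $x$, $\mu_K$ is the group of $K$th roots of unity, and a \emph{$K$-phase} sequence is one with entries in $\mu_K$.

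\subsection{Twisted perfect sequences}

Let $A=[a_0,\dotsc,a_{n-1}]$ be a sequence of roots of unity. Its aperiodic autocorrelation is
\[ C_A(t)=\sum_{r=0}^{n-t-1}a_ra_{r+t}^*. \]
For a root of unity $\lambda$, we call $A$ \emph{$\lambda$-perfect} if
\begin{equation}\label{eq:def}
C_A(t)+\lambda\,C_A(n-t)^*=0\quad\text{for all $1\leq t<n$.}
\end{equation}
The perfect sequences are those with $\lambda=1$ and the odd perfect sequences are those with $\lambda=-1$. Consider the $n\times n$ matrix with first row $A$ in which each later row is formed by moving the last entry of the preceding row to the front and multiplying it by $\lambda$. Condition~\eqref{eq:def} says that this is a complex Hadamard matrix.

Write $A(z)=\sum_r a_rz^r$. For a Laurent polynomial $F(z)=\sum_r f_rz^r$ put $F^*(z)=\sum_r f_r^*z^{-r}$.

\begin{lemma}\label{lem:flat}
A sequence $A$ is $\lambda$-perfect if and only if $|A(\theta)|^2=n$ whenever $\theta^n=\lambda$. In this case
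\begin{equation}\label{eq:identity}
A(z)A^*(z)=n+(z^n-\lambda)G(z),
\end{equation}
where $G(z)=\sum_{t=1}^{n-1}C_A(n-t)^*z^{-t}$.
\end{lemma}

\begin{proof}
For any $A$, the left side of~\eqref{eq:identity} minus the right side is
\[ \sum_{t=1}^{n-1}\bigl(C_A(t)+\lambda C_A(n-t)^*\bigr)z^{-t}. \]
This is a polynomial in $z^{-1}$ of degree less than $n$. It therefore vanishes at all $n$ roots of $z^n-\lambda$ exactly when it is zero.
\end{proof}

\begin{example}\label{ex:exist}
Let $K\geq4$ be a power of two and let $\lambda$ have order $K/2$, so that $\lambda=\xi^2$ for some $\xi$ of order $K$. The $K$-phase sequences
\[ [1],\qquad [1,i\xi^{-1}],\qquad [1,1,\xi^{-1},-\xi^{-1}] \]
are $\lambda$-perfect. The second takes the values $1\pm i$ at $z=\pm\xi$. The third takes the value $2$ when $z^2=\xi$ and the value $2z$ when $z^2=-\xi$.
\end{example}

\subsection{Valuations}

For a prime $p$, a \emph{$p$-valuation} is an extension $v$ of the $p$-adic valuation to the field of complex algebraic numbers, normalized by $v(p)=1$. Recall that $v(x+y)\geq\min(v(x),v(y))$, with equality if $v(x)\neq v(y)$. The following properties are standard~\cite{washington} and are justified in the appendix. Here $\varphi$ is Euler's function.
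\begin{enumerate}
\item If $\eta\neq1$ is a root of unity of order $d$, then $v(1-\eta)=1/\varphi(d)$ when $d$ is a power of $p$, and $v(1-\eta)=0$ otherwise.
\item The sum of $v(1-\eta)$ over all $\eta\neq1$ in $\mu_n$ is $v(n)$.
\item For $c\geq0$, the numbers $x$ with $v(x-1)>c$ form a multiplicative group.
\item The map $v^*(x)=v(x^*)$ is also a $p$-valuation. If $|x|=1$ and $v^*(x-1)>c\geq0$, then $v(x-1)>c$.
\item If $\eta$ has $p$-power order, then $v=v^*$ on $\Q(\eta)$. If moreover $x,y\in\Z[\eta]$, $y$ divides a power of $p$, and $v(x)\geq v(y)$, then $y$ divides $x$ in $\Z[\eta]$.
\item Let $K>1$ and $N$ be powers of $p$. If $\zeta$ has order $K$ and $\theta$ has order $KN$, then $1,\theta,\dotsc,\theta^{N-1}$ is a basis of $\Z[\theta]$ over $\Z[\zeta]$.
\item If $\zeta$ has $p$-power order $K$ and $\chi$ has order prime to $p$, then the nonzero elements of $\Q(\zeta,\chi)$ have valuations in $\frac{1}{\varphi(K)}\Z$.
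\item An algebraic integer of absolute value one in a cyclotomic field is a root of unity.
\end{enumerate}

\subsection{Compression}\label{sec:compress}

Let $K>1$ be a power of a prime $p$, let $\lambda\in\mu_K$, and let $A$ be a $\lambda$-perfect $K$-phase sequence of length
\[ n=Nu,\qquad N=p^e,\qquad p\nmid u. \]
Let $\zeta$ be any primitive $K$th root of unity and put
\[ \pi=1-\zeta,\qquad \varepsilon=1/\varphi(K). \]
Then $v(\pi)=\varepsilon$ for every $p$-valuation $v$.

There is a unique $\lambda_0\in\mu_K$ with $\lambda_0^u=\lambda$, and it has the same order as $\lambda$. For $\chi\in\mu_u$, let $A_\chi(z)$ be the remainder of $A(\chi z)$ modulo $z^N-\lambda_0$. Explicitly, $A_\chi(z)=\sum_{j<N}c_j(\chi)z^j$, where
\begin{equation}\label{eq:coeff}
c_j(\chi)=\sum_{s=0}^{u-1}a_{j+sN}\,\chi^{j+sN}\lambda_0^s .
\end{equation}
We abbreviate $c_j(1)$ to $c_j$. If $\theta^N=\lambda_0$, then $(\theta\chi)^n=\lambda$ and $A_\chi(\theta)=A(\theta\chi)$.

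\begin{lemma}\label{lem:compress}
The following hold.
\begin{enumerate}
\item[(a)] If $\chi\neq1$, then $\pi$ divides every $c_j(\chi)$ in $\Z[\zeta,\chi]$.
\item[(b)] For every $j$ we have $c_j\equiv u\pmod\pi$. In particular, $\pi$ does not divide $c_j$.
\item[(c)] If $\theta^N=\lambda_0$, then $v(A(\theta))=e/2$ for every $p$-valuation $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\mu_K$ is congruent to $1$ modulo $\pi$, so $c_j(\chi)\equiv\chi^j\sum_{s<u}\chi^{sN}$. Since $N$ is prime to $u$, this sum is $0$ for $\chi\neq1$ and $u$ for $\chi=1$. This proves (a) and (b).

In (c), both $\zeta$ and $\theta$ have $p$-power order. By property~5, $2v(A(\theta))=v(A(\theta)A(\theta)^*)=v(n)=e$.
\end{proof}

This already settles the case in which $\lambda$ generates the alphabet.

\begin{theorem}\label{thm:easy}
Let $K>1$ be a power of the prime $p$, let $\lambda\in\mu_K$, and suppose that there is a $\lambda$-perfect $K$-phase sequence of length $n$. If $n>1$, then $p$ divides $n$. If $K\geq3$ and $\lambda$ has order $K$, then $n=1$.
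\end{theorem}

\begin{proof}
Suppose that $e=0$ and $u>1$, and choose $\chi\neq1$ in $\mu_u$. By Lemma~\ref{lem:compress}(a), $A(\lambda_0\chi)$ is divisible by $\pi$. It also divides $n$, which is prime to $p$. This is a contradiction.

Now suppose that $K\geq3$, that $\lambda$ has order $K$, and that $e\geq1$. A root $\theta$ of $z^N-\lambda_0$ has order $KN$, and $v(A(\theta))=e/2\geq\varepsilon$. By properties~5 and~6, $\pi$ divides every coefficient of $A_1$, contrary to Lemma~\ref{lem:compress}(b). Hence $e=0$, and so $n=1$.
\end{proof}

\section{A nonexistence criterion}\label{sec:criterion}

Lemma~\ref{lem:compress} shows that at the prime $p$ the compression $A_1$ looks different from every other $A_\chi$. In this section we use the remaining prime factors of $n$ to tie these compressions together.

The next lemma is a version of the character comparison lemma of~\cite[Sec.~3]{openai}. That lemma is proved by descent in a group ring with unramified coefficients. We argue instead with the zeros of $A(z)$, which works for every alphabet of roots of unity and every $\lambda$.

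\begin{lemma}\label{lem:compare}
Let $A$ be a $\lambda$-perfect sequence of length $n$, let $q$ be a prime divisor of $n$, and let $v$ be a $q$-valuation. If $\theta^n=\lambda$ and $\omega^q=1$, then
\[ v\Bigl(\frac{A(\theta\omega)}{A(\theta)}-1\Bigr)>0. \]
\end{lemma}

\begin{proof}
Let $\alpha$ be a zero of $A(z)$. The first and last coefficients of $A(z)$ are roots of unity, so $\alpha$ and $\alpha^{-1}$ are algebraic integers. Putting $z=\alpha$ in~\eqref{eq:identity} gives $(\alpha^n-\lambda)G(\alpha)=-n$. Hence
\begin{equation}\label{eq:rootbound}
v(\alpha^n-\lambda)\leq v(n).
\end{equation}

We claim that $v(\alpha-\theta)<1/(q-1)$. Suppose not. By property~1, $v(1-\eta)\leq1/(q-1)$ for every $\eta\neq1$ in $\mu_n$, and so $v(\alpha-\theta\eta)\geq v(1-\eta)$. Property~2 then gives
\[ v(\alpha^n-\lambda)=\sum_{\eta\in\mu_n}v(\alpha-\theta\eta)\geq\frac1{q-1}+v(n), \]
which contradicts~\eqref{eq:rootbound}.

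Taking the product over the zeros of $A(z)$, with multiplicity, we have
\[ \frac{A(\theta\omega)}{A(\theta)}=\prod_\alpha\Bigl(1+\frac{\theta(\omega-1)}{\theta-\alpha}\Bigr). \]
Since $v(\omega-1)\geq1/(q-1)>v(\theta-\alpha)$, the lemma follows from property~3.
\end{proof}

Now let $n=p^eu$ with $p\nmid u$. By a \emph{test function} we mean a function on $\mu_u$ of the form
\[ T(\chi)=\prod_{l=1}^{L}X_l(\theta_l\chi)^{s_l}, \]
where each $X_l$ is a $\lambda$-perfect sequence of length $n$, each $\theta_l$ satisfies $\theta_l^n=\lambda$, and each $s_l$ is an integer. All the factors are nonzero by Lemma~\ref{lem:flat}. The proof of our criterion is the alternating product argument of~\cite{openai}.

\begin{theorem}\label{thm:criterion}
Suppose that $u>1$ and $c>0$. There is no test function $T$ such that, for every $p$-valuation $v$,
\begin{enumerate}
\item[(i)] $v(T(1)-1)=c$, and
\item[(ii)] $v(T(\chi)-1)>c$ for all $\chi\neq1$ in $\mu_u$.
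\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $T$ is such a function. Let $P$ be the set of prime divisors of $u$, and choose a root of unity $\omega_q$ of order $q$ for each $q\in P$. For $S\subseteq P$ put $\chi_S=\prod_{q\in S}\omega_q$. Note that $\chi_S=1$ only when $S$ is empty. Define
\[ E=\prod_{S\subseteq P}T(\chi_S)^{(-1)^{|S|}}. \]
By Lemma~\ref{lem:flat}, $|T(\chi)|$ does not depend on $\chi$. Since $P$ is nonempty, the exponents sum to zero and $|E|=1$.

Let $v$ be a $q$-valuation for an arbitrary prime $q$. There are three cases.
\begin{itemize}
\item If $q=p$, then $v(E-1)>0$ by (i), (ii), and property~3.
\item If $q\in P$, pair each $S$ not containing $q$ with $S\cup\{q\}$. Lemma~\ref{lem:compare} gives $v(T(\chi_S\omega_q)/T(\chi_S)-1)>0$, so again $v(E-1)>0$.
\item Otherwise $q\nmid n$. Each $X_l(\theta_l\chi_S)$ is an algebraic integer dividing $n$, so $v(E)=0$.
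\end{itemize}
In every case $v(E)=0$. Thus $E$ is an algebraic integer, and by property~8 it is a root of unity.

If $E\neq1$, then by property~1 and the first two cases its order would be a power of two different primes. Hence $E=1$. This expresses $T(1)$ as a product of the numbers $T(\chi_S)^{\pm1}$ with $S$ nonempty. By (ii) and property~3 we get $v(T(1)-1)>c$ for every $p$-valuation $v$, contrary to (i).
\end{proof}

\begin{example}
If $u$ has exactly two prime divisors $q$ and $r$, the identity $E=1$ reads $T(1)\,T(\omega_q\omega_r)=T(\omega_q)\,T(\omega_r)$.
\end{example}

\section{Odd perfect quaternary sequences}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K\geq4$ be a power of two and let $\lambda$ be a root of unity of order $K/2$. A $\lambda$-perfect $K$-phase sequence of length $n$ exists if and only if $n\in\{1,2,4\}$.
\end{theorem}

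Taking $K=4$ and $\lambda=-1$ gives the conjecture of~\cite{lsh}.

\begin{corollary}\label{cor:lsh}
An odd perfect sequence of length $n$ over $\{\pm1,\pm i\}$ exists if and only if $n\in\{1,2,4\}$.
\end{corollary}

Existence was shown in Example~\ref{ex:exist}. For the rest of this section, let $A$ be a $\lambda$-perfect $K$-phase sequence of length $n=2^eu$ with $u$ odd. We use the notation of Section~\ref{sec:compress} with $p=2$.

Since $\lambda_0$ has order $K/2$, we may choose the primitive root $\zeta$ so that $\lambda_0=\zeta^2$. Because $K\geq4$, the number $-\zeta$ also has order $K$, and $\varepsilon=2/K\leq1/2$. We first bound $e$ and then treat the cases $e=1$ and $e=2$ in turn.

\begin{lemma}\label{lem:two}
We have $e\leq2$. If $e=2$, then $c_j\pm\zeta c_{j+2}$ is divisible by $2$ in $\Z[\zeta]$ for $j=0,1$ and both signs.
\end{lemma}

\begin{proof}
Suppose that $e\geq2$ and put $M=2^{e-1}$. Choose a sign and let $\theta^M=\pm\zeta$. Then $\theta^N=\lambda_0$, the order of $\theta$ is $KM$, and
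\[ A(\theta)=\sum_{j=0}^{M-1}(c_j\pm\zeta c_{j+M})\theta^j. \]
This number has valuation $e/2\geq1$ by Lemma~\ref{lem:compress}(c). By properties~5 and~6, each $c_j\pm\zeta c_{j+M}$ is divisible by $2$.

If $e\geq3$, then $e/2\geq1+\varepsilon$, and the same argument shows that $c_0+\zeta c_M$ and $c_0-\zeta c_M$ are divisible by $2\pi$. Adding them shows that $\pi$ divides $c_0$, contrary to Lemma~\ref{lem:compress}(b).
\end{proof}

\begin{lemma}\label{lem:e1}
If $e=1$, then $u=1$.
\end{lemma}

\begin{proof}
Here $A(\pm\zeta\chi)=c_0(\chi)\pm\zeta c_1(\chi)$. The test function $T(\chi)=A(-\zeta\chi)/A(\zeta\chi)$ has absolute value one and satisfies
\[ T(\chi)-1=-\frac{2\zeta c_1(\chi)}{A(\zeta\chi)}. \]
Let $v$ be a $2$-valuation. Parts (b) and (c) of Lemma~\ref{lem:compress} give $v(T(1)-1)=1/2$.

Let $\chi\neq1$. We have $v(A(\zeta\chi))+v^*(A(\zeta\chi))=v(n)=1$, so $w(A(\zeta\chi))\leq1/2$ for some $w\in\{v,v^*\}$. By Lemma~\ref{lem:compress}(a),
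\[ w(T(\chi)-1)\geq1+\varepsilon-\tfrac12>\tfrac12. \]
By property~4, $v(T(\chi)-1)>1/2$ whichever $w$ was used. Theorem~\ref{thm:criterion} with $c=1/2$ now rules out $u>1$.
\end{proof}

The case $e=2$ is the heart of the proof. Here the test function involves a second sequence.

\begin{lemma}\label{lem:e2}
If $e=2$, then $u=1$.
\end{lemma}

\begin{proof}
Let $\tau$ be the automorphism of $\Q(\zeta,\mu_u)$ that sends $\zeta$ to $-\zeta$ and fixes $\mu_u$. For $\chi\in\mu_u$ we have
\begin{equation}\label{eq:tau}
\tau(x)\equiv x\pmod2\qquad\text{for all $x\in\Z[\zeta,\chi]$.}
\end{equation}
A superscript $\tau$ will mean that $\tau$ is applied to every entry or coefficient. Now $\tau$ commutes with complex conjugation and fixes $\lambda_0=\zeta^2$ and $\lambda$. By~\eqref{eq:def}, $A^\tau$ is therefore a $\lambda$-perfect $K$-phase sequence. By~\eqref{eq:coeff}, its compressions are the polynomials $(A_\chi)^\tau$.

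Choose $\theta$ with $\theta^2=-\zeta$, so that $\theta^4=\lambda_0$. Define the test function
\[ T(\chi)=\frac{A(\theta\chi)}{A^\tau(\theta\chi)}, \]
which has absolute value one. Let $v$ be a $2$-valuation. We verify the two conditions of Theorem~\ref{thm:criterion} with $c=\varepsilon/2$.

\emph{The value at $\chi=1$.} For $j=0,1$ put
\[ f_j=\frac{c_j+\zeta c_{j+2}}2,\qquad g_j=\frac{c_j-\zeta c_{j+2}}2 . \]
These lie in $\Z[\zeta]$ by Lemma~\ref{lem:two}. Using $\theta^2=-\zeta=\tau(\zeta)$, we find
\begin{align*}
A(\theta)&=2(g_0+g_1\theta),\\
A^\tau(\theta)&=2\bigl(\tau(f_0)+\tau(f_1)\theta\bigr).
\end{align*}
Since $\pi$ divides $2$ and $u$ is odd, \eqref{eq:tau} and Lemma~\ref{lem:compress}(b) give
\[ g_j-\tau(f_j)\equiv g_j+f_j=c_j\equiv1\pmod\pi. \]
Therefore
\[ \frac{A(\theta)-A^\tau(\theta)}2\equiv1+\theta\pmod\pi. \]
The root of unity $-\theta$ has order $2K$, so $v(1+\theta)=\varepsilon/2$, which is less than $v(\pi)$. Hence $v(A(\theta)-A^\tau(\theta))=1+\varepsilon/2$. Lemma~\ref{lem:compress}(c) applied to $A^\tau$ gives $v(A^\tau(\theta))=1$. It follows that $v(T(1)-1)=\varepsilon/2$.

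\emph{The values at $\chi\neq1$.} By Lemma~\ref{lem:compress}(a), $A_\chi=(1-\zeta)B$ for a polynomial $B$ over $\Z[\zeta,\chi]$. By~\eqref{eq:tau}, $B=B^\tau+2D$ for another such polynomial $D$. Thus
\begin{align*}
A(\theta\chi)&=(1-\zeta)B^\tau(\theta)+2\pi D(\theta),\\
A^\tau(\theta\chi)&=(1+\zeta)B^\tau(\theta).
\end{align*}
Dividing, we obtain
\begin{equation}\label{eq:key}
T(\chi)-1=-\frac{2\zeta}{1+\zeta}+\frac{2\pi D(\theta)}{A^\tau(\theta\chi)} .
\end{equation}
We have $v(A^\tau(\theta\chi))+v^*(A^\tau(\theta\chi))=v(n)=2$, so $w(A^\tau(\theta\chi))\leq1$ for some $w\in\{v,v^*\}$. With respect to $w$, the first term on the right of~\eqref{eq:key} has valuation $1-\varepsilon\geq\varepsilon$. The second has valuation at least $(1+\varepsilon)-1=\varepsilon$. Hence $w(T(\chi)-1)>\varepsilon/2$, and property~4 gives $v(T(\chi)-1)>\varepsilon/2$.

Theorem~\ref{thm:criterion} now rules out $u>1$.
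\end{proof}

We can now prove Theorem~\ref{thm:main}.

\begin{proof}
By Lemma~\ref{lem:two}, $e$ is $0$, $1$, or $2$. In these three cases $u=1$ by Theorem~\ref{thm:easy}, Lemma~\ref{lem:e1}, and Lemma~\ref{lem:e2}, respectively.
\end{proof}

\begin{example}
Take $K=4$, $\zeta=i$, and the odd perfect sequence $A=[1,i,i,1]$. Then $A^\tau=[1,-i,-i,1]$. For $\theta^2=-i$ we have $A(\theta)=2$ and $A^\tau(\theta)=-2i\theta$. Thus $T(1)=i/\theta$ is a primitive eighth root of unity, and $v(T(1)-1)=1/4=\varepsilon/2$, as in the proof. No contradiction arises because $u=1$.
\end{example}

\section{Quaternion sequences and nega Williamson sequences}\label{sec:cons}

Our first consequence is that the whole of $Q_8$ is needed for the odd perfect sequences of~\cite{bkg}.

\begin{corollary}
A subgroup of $Q_8$ supports an odd perfect sequence of length greater than four if and only if it is $Q_8$ itself.
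\end{corollary}

\begin{proof}
A proper subgroup lies in $\{\pm1,\pm g\}$ for some $g\in\{i,j,k\}$. Identifying $\mathbb{R}[g]$ with the complex numbers, we may apply Corollary~\ref{cor:lsh}. Over $Q_8$ there are odd perfect sequences of every length $2^t$~\cite{bkg}.
\end{proof}

Following Blake~\cite{blake}, a $Q_8$-sequence $[s_0,\dotsc,s_{n-1}]$ has \emph{type} $g\in Q_8$ if, after continuing it by $s_{r+n}=s_rg$, we have $\sum_{r<n}s_rs_{r+t}^*=0$ for all $1\leq t<n$. The following statement is~\cite[Conjecture~5.2]{blake}. It needs only the elementary Theorem~\ref{thm:easy}.

\begin{corollary}
No $Q_8$-sequence of length $n\geq2$ has type $\pm i$, $\pm j$, or $\pm k$.
\end{corollary}

\begin{proof}
Blake~\cite[Proposition~5.1 and its proof]{blake} shows that such a sequence yields a quaternary sequence $A$ of the same length with $C_A(t)=iC_A(n-t)^*$ for $1\leq t<n$. Then $A$ is $(-i)$-perfect, contrary to Theorem~\ref{thm:easy}.
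\end{proof}

For sequences $X$ and $Y$ of length $n$, define the odd periodic crosscorrelation
\[ \hat R_{X,Y}(t)=\sum_{r=0}^{n-1}(-1)^{\lfloor(r+t)/n\rfloor}x_r\,y^*_{r+t\bmod n}. \]
Two binary sequences form a \emph{negaperiodic Golay pair} if $\hat R_{X,X}(t)+\hat R_{Y,Y}(t)=0$ for $1\leq t<n$. They are \emph{nega-amicable} if $\hat R_{X,Y}=\hat R_{Y,X}$. Negaperiodic Golay pairs exist in infinitely many lengths~\cite{bd}, but the two conditions together are very restrictive.

\begin{corollary}
A nega-amicable negaperiodic Golay pair has length $1$, $2$, or $4$. In particular, the same is true of palindromic nega Williamson sequences of the form $(X,X,Y,Y)$, in the sense of~\cite{bkg}.
\end{corollary}

\begin{proof}
The sequence $A=\frac12(X+Y)+\frac i2(X-Y)$ is quaternary, and
\[ 2\hat R_{A,A}=\hat R_{X,X}+\hat R_{Y,Y}+i\bigl(\hat R_{X,Y}-\hat R_{Y,X}\bigr). \]
So $A$ is odd perfect and Corollary~\ref{cor:lsh} applies.

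The quadruple $(X,X,Y,Y)$ is nega Williamson exactly when $(X,Y)$ is a negaperiodic Golay pair. Reversing two real sequences interchanges $\hat R_{X,Y}$ and $\hat R_{Y,X}$, so palindromic sequences are nega-amicable.
\end{proof}

Finally, we bound the length of perfect sequences that are built, like Frank's, by interleaving twisted repetitions of shorter sequences.

\begin{corollary}\label{cor:frank}
Let $K\geq4$ be a power of two, let $m\in\{K/2,K\}$, and list the elements of $\mu_m$ as $\lambda_0,\dotsc,\lambda_{m-1}$. Suppose that a perfect $K$-phase sequence $B$ of length $m^2s$ satisfies
\[ b_{r+ms}=\lambda_{r\bmod m}\,b_r\qquad\text{for $0\leq r<m^2s-ms$.} \]
Then its length is $K^2/4$, $K^2/2$, or $K^2$.
\end{corollary}

\begin{proof}
Put $X_j(z)=\sum_{r<s}b_{j+mr}z^r$. Then
\[ B(z)=\sum_{j=0}^{m-1}z^jX_j(z^m)\sum_{l=0}^{m-1}(\lambda_jz^{ms})^l. \]
Suppose that $y^s=\lambda_j^{-1}$ and $\theta^m=y$. Then $\theta^{m^2s}=1$ and $B(\theta)=m\theta^jX_j(y)$, so $|X_j(y)|^2=s$. By Lemma~\ref{lem:flat}, $X_j$ is $\lambda_j^{-1}$-perfect.

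Choose $j$ so that $\lambda_j$ has order $m$. If $m=K$, then $s=1$ by Theorem~\ref{thm:easy}. If $m=K/2$, then $s\in\{1,2,4\}$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
For $K=4$ and $m=2$, the sequences in Corollary~\ref{cor:frank} are the interleavings of $[X;X]$ with $[Y;-Y]$, where the semicolon denotes concatenation. This is the construction that gives arbitrarily long perfect sequences over $Q_8$ in~\cite{bkg,blake}. Over $\{\pm1,\pm i\}$ it cannot pass length $16$, however $X$ and $Y$ are chosen.
\end{example}

\section{Perfect three-phase sequences}\label{sec:three}

The criterion also applies at the prime $3$. In this section $\omega$ is a primitive cube root of unity.

\begin{theorem}\label{thm:three}
Suppose that $n$ is not divisible by $27$. A perfect three-phase sequence of length $n$ exists if and only if $n\in\{1,3,9\}$.
\end{theorem}

The sequences $[1]$, $[1,1,\omega]$, and $[1,1,1,1,\omega,\omega^2,1,\omega^2,\omega]$ are perfect. Conversely, let $A$ be a perfect three-phase sequence of length $n=3^eu$ with $3\nmid u$. We use the notation of Section~\ref{sec:compress} with $\zeta=\omega$, $\lambda_0=1$, and $\varepsilon=1/2$, and we let $v$ be any $3$-valuation. If $e=0$, then $n=1$ by Theorem~\ref{thm:easy}. Theorem~\ref{thm:three} therefore follows from the next two lemmas.

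\begin{lemma}
If $e=1$, then $u=1$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:criterion} with $c=1/2$ to
\[ T(\chi)=\frac{A(\omega\chi)A(\omega^2\chi)}{A(\chi)^2}. \]

\emph{The value at $\chi=1$.} For $j=1,2$ write $A(\omega^j)/A(1)=1+\pi s_j$. Lemma~\ref{lem:compare} and property~7 give $v(s_j)\geq0$. Since $A(1)+A(\omega)+A(\omega^2)=3c_0$, we have
\[ 3+\pi(s_1+s_2)=3c_0/A(1). \]
The right side has valuation $1/2$ by Lemma~\ref{lem:compress}, so $v(s_1+s_2)=0$. Hence $T(1)-1=\pi(s_1+s_2)+\pi^2s_1s_2$ has valuation $1/2$.

\emph{The values at $\chi\neq1$.} Write $A_\chi=\pi B$ with $B$ a polynomial over $\Z[\omega,\chi]$. Both $v(A(\chi))$ and $v^*(A(\chi))$ are at least $1/2$ and their sum is $1$, so $v(B(1))=0$. Let $B'$ be the derivative of $B$. Since $\pi^2$ is a unit multiple of $3$,
\[ B(\omega^j)\equiv B(1)+(\omega^j-1)B'(1)\pmod3. \]
Now $(\omega-1)+(\omega^2-1)=-3$ and $(\omega-1)(\omega^2-1)=3$. Therefore $B(\omega)B(\omega^2)\equiv B(1)^2\pmod3$, and $v(T(\chi)-1)\geq1$.
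\end{proof}

\begin{lemma}
If $e=2$, then $u=1$.
\end{lemma}

\begin{proof}
Let $\theta^3=\omega$ and put $\rho(x)=A(\omega x)/A(x)$. We apply Theorem~\ref{thm:criterion} with $c=1/2$ to
\[ T(\chi)=\rho(\theta\chi)/\rho(\chi). \]

\emph{The value at $\chi=1$.} For $k=0,1,2$ define
\[ f_k(z)=\frac13\sum_{r=0}^{2}\bigl(c_r+\omega^kc_{r+3}+\omega^{2k}c_{r+6}\bigr)z^r. \]
Then $A(x)=3f_k(x)$ whenever $x^3=\omega^k$, and
\begin{equation}\label{eq:sum}
f_0+f_1+f_2=c_0+c_1z+c_2z^2.
\end{equation}
For $k=1,2$, such an $x$ has order nine and $v(A(x))=1$. By properties~5 and~6, $f_1$ and $f_2$ have coefficients in $\Z[\omega]$. By~\eqref{eq:sum}, so does $f_0$.

Since $|f_k(x)|^2=u$ at all three roots of $z^3-\omega^k$, we have $f_kf_k^*=u$ in $\Z[\omega][z]/(z^3-\omega^k)$. Reduce modulo $\pi$ and write the image of $f_k$ in $\F_3[z]/(z^3-1)$ as $d_0+d_1z+d_2z^2$. We obtain
\[ d_0^2+d_1^2+d_2^2=u\neq0,\qquad d_0d_1+d_1d_2+d_2d_0=0. \]
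The first equation shows that one or two of the $d_r$ are nonzero, and the second excludes two. Thus
\[ f_k=\pm z^{m_k}+\pi h_k \]
with $m_k\in\{0,1,2\}$ and $h_k\in\Z[\omega][z]$. By~\eqref{eq:sum} and Lemma~\ref{lem:compress}(b), the exponents $m_0,m_1,m_2$ are distinct.

If $x^3=\omega^k$, then $v(f_k(x))=0$, and
\[ f_k(\omega x)-\omega^{m_k}f_k(x)=\pi\bigl(h_k(\omega x)-\omega^{m_k}h_k(x)\bigr) \]
is divisible by $\pi^2$. So $v(\rho(x)-\omega^{m_k})\geq1$. It follows that $v(T(1)-\omega^{m_1-m_0})\geq1$. Since $m_1\neq m_0$, this gives $v(T(1)-1)=1/2$.

\emph{The values at $\chi\neq1$.} Write $A_\chi=\pi B$, where $B$ is a polynomial over $\Z[\omega,\chi]$ of degree at most eight. Substitute $\chi z$ for $z$ in~\eqref{eq:identity}, reduce modulo $z^9-1$, and divide by $\pi\pi^*=3$. This gives polynomials $\tilde B$ and $H$ over $\Z[\omega,\chi]$ with
\[ B(z)\tilde B(z)=3u+(z^9-1)H(z). \]

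We claim that every zero $\alpha$ of $B$ satisfies $v(\alpha-1)\leq1/9$. Otherwise $v(\alpha)=0$, and the last identity gives $v(\alpha^9-1)\leq1$. On the other hand, $v(1-\eta)\geq1/6$ for all $\eta\in\mu_9$. So each of the nine factors $\alpha-\eta$ of $\alpha^9-1$ has valuation greater than $1/9$, which is a contradiction.

Now write
\[ \frac{B(1+t)}{B(1)}=\prod_\alpha\Bigl(1+\frac t{1-\alpha}\Bigr)=1+\sum_{j=1}^{8}b_jt^j. \]
The claim gives $v(b_j)\geq-j/9$. But $b_j\in\Q(\omega,\chi)$, so property~7 improves this to
\[ v(b_j)\geq0\ \ (j\leq4),\qquad v(b_j)\geq-\tfrac12\ \ (5\leq j\leq8). \]

Let $x\in\{1,\theta\}$, and put $t=x-1$ and $\delta=x(\omega-1)$. Then $v(t)\geq1/6$ and $v(\delta)=1/2$. Every $b_jt^j$ has positive valuation, so $v(B(x)/B(1)-1)>0$. For $j\geq2$ we have
\[ v\bigl(b_j((t+\delta)^j-t^j)\bigr)\geq v(b_j)+\frac12+\frac{j-1}6>\frac12 . \]
Since $\rho(x\chi)-1=(B(1+t+\delta)-B(1+t))/B(x)$, these estimates show that
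\[ v\bigl(\rho(x\chi)-1-b_1(\omega-1)\bigr)>\tfrac12. \]
The number $b_1(\omega-1)$ has positive valuation and is the same for $x=1$ and $x=\theta$. Hence $v(T(\chi)-1)>1/2$.
\end{proof}

\begin{example}
For the sequence of length nine given after Theorem~\ref{thm:three}, we have $f_0=1$, $f_1=z^2$, and $f_2=z$. Thus $T(1)=\omega^2$.
\end{example}

\section{Previous Work}

The use of cyclotomic arithmetic to exclude perfect sequences goes back to Turyn~\cite{turyn65}. Theorem~\ref{thm:easy} and Lemma~\ref{lem:two} are in his style, as they pass from the divisibility of a Fourier coefficient to the divisibility of the entries of a compression. Turyn also drew roots of unity from quotients of character values that generate the same ideal. Schmidt's field descent~\cite{schmidt} greatly widened the scope of such arguments. These methods need conditions on how the prime factors of the length decompose in cyclotomic fields.

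The closest earlier work is the proof of the circulant Hadamard conjecture~\cite{openai}, which removed all such conditions for perfect binary sequences. The comparison of neighbouring character values, the alternating product, and the appeal to Kronecker's theorem in Section~\ref{sec:criterion} all come from there. So does the idea of opposing them to a congruence that singles out the trivial character. We use these ideas but none of the results of~\cite{openai}. Our contributions are the proof of Lemma~\ref{lem:compare} through the zeros of $A(z)$, the test functions of Sections~\ref{sec:main} and~\ref{sec:three}, and the estimates that control them when the valuations of the Fourier coefficients are unknown.

Perfect quaternary sequences were studied by Turyn~\cite{turyn70} and by Arasu, de Launey, and Ma~\cite{adm} under the name of circulant complex Hadamard matrices. The survey~\cite{lsh} covers the odd periodic case and is the source of the conjecture proved here. L\"uke~\cite{luke} constructed infinite families of quaternary sequences whose odd periodic autocorrelation fails to vanish at only one nontrivial shift. Corollary~\ref{cor:lsh} shows that this last exception cannot be removed. Blake~\cite{blake} introduced types of $Q_8$-sequences and related the bound $K^2$ for interleaved sequences to the lengths of odd perfect sequences. He proved the bound for towers grown by interleaving from sequences of length one. Corollary~\ref{cor:frank} makes no assumption on the origin of the components.

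For perfect $p$-phase sequences with $p$ an odd prime, nonexistence results for various families of lengths were given by Ma and Ng~\cite{mang}, Liu and Feng~\cite{liufeng}, and Lv~\cite{lv}. Leung, Schmidt, and Zhao~\cite{lsz} recently classified the perfect sequences of length $p^2$ over all roots of unity. To our knowledge, the lengths $3u$ and $9u$ had not previously been excluded for three phases and all $u>1$ prime to $3$.

\section{Conclusion}

We have shown that odd perfect quaternary sequences exist only in the lengths $1$, $2$, and $4$. More generally, for every power of two $K\geq4$ we have found all lengths of $\lambda$-perfect $K$-phase sequences when $\lambda$ has order $K/2$ or $K$. For four phases this covers every $\lambda\neq1$ in the alphabet. It also confirms that the long odd perfect sequences of~\cite{bkg} depend on the noncommutativity of $Q_8$.

We have not settled the case $\lambda=1$ for four phases, which is Turyn's conjecture that perfect quaternary sequences have length at most $16$. Theorem~\ref{thm:three} likewise leaves open the three-phase lengths divisible by $27$. Theorem~\ref{thm:criterion} remains valid in these cases, but we know of no test function that separates $\chi=1$ from the other values of $\chi$ once the power of $p$ in the length is larger. It would be interesting to find one, or to find a second relation among the compressions $A_\chi$ that is independent of the alternating product.

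\begin{thebibliography}{99}
\bibitem{lsh} H.~D. L\"uke, H.~D. Schotten, and H.~Hadinejad-Mahram, ``Binary and quadriphase sequences with optimal autocorrelation properties: A survey,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, pp. 3271--3282, 2003.
\bibitem{heimiller} R.~C. Heimiller, ``Phase shift pulse codes with good periodic correlation properties,'' \emph{IRE Trans. Inf. Theory}, vol.~7, pp. 254--257, 1961.
\bibitem{frank} R.~L. Frank and S.~A. Zadoff, ``Phase shift pulse codes with good periodic correlation properties,'' \emph{IRE Trans. Inf. Theory}, vol.~8, pp. 381--382, 1962.
\bibitem{mow} W.~H. Mow, ``A new unified construction of perfect root-of-unity sequences,'' in \emph{Proc. IEEE Int. Symp. Spread Spectrum Techniques and Applications}, 1996, pp. 955--959.
\bibitem{openai} OpenAI, ``The circulant Hadamard conjecture,'' preprint, Sept. 2026, \texttt{github.com/openai/math}.
\bibitem{bkg} C.~Bright, I.~Kotsireas, and V.~Ganesh, ``New infinite families of perfect quaternion sequences and Williamson sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~12, 2020, arXiv:1905.00267.
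\bibitem{blake} S.~Blake, ``A recursive construction of perfect and odd perfect sequences of unbounded length over the unit quaternions,'' arXiv:2611.19627, 2026.
\bibitem{washington} L.~C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd~ed. Springer, 1997.
\bibitem{bd} N.~A. Balonin and D.~\v{Z}. Djokovi\'c, ``Negaperiodic Golay pairs and Hadamard matrices,'' arXiv:1508.00640, 2015.
\bibitem{turyn65} R.~J. Turyn, ``Character sums and difference sets,'' \emph{Pacific J. Math.}, vol.~15, pp. 319--346, 1965.
\bibitem{schmidt} B.~Schmidt, ``Cyclotomic integers and finite geometry,'' \emph{J. Amer. Math. Soc.}, vol.~12, pp. 929--952, 1999.
\bibitem{turyn70} R.~J. Turyn, ``Complex Hadamard matrices,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970, pp. 435--437.
\bibitem{adm} K.~T. Arasu, W.~de~Launey, and S.~L. Ma, ``On circulant complex Hadamard matrices,'' \emph{Des. Codes Cryptogr.}, vol.~25, pp. 123--142, 2002.
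\bibitem{luke} H.~D. L\"uke, ``Almost-perfect quadriphase sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, pp. 2607--2608, 2001.
\bibitem{mang} S.~L. Ma and W.~S. Ng, ``On non-existence of perfect and nearly perfect sequences,'' \emph{Int. J. Inf. Coding Theory}, vol.~1, pp. 15--38, 2009.
\bibitem{liufeng} H.~Y. Liu and K.~Q. Feng, ``New results on nonexistence of perfect $p$-ary sequences and almost $p$-ary sequences,'' \emph{Acta Math. Sin. (Engl. Ser.)}, vol.~32, pp. 2--10, 2016.
\bibitem{lv} C.~Lv, ``On the non-existence of certain classes of perfect $p$-ary sequences and perfect almost $p$-ary sequences,'' arXiv:1612.05682, 2016.
\bibitem{lsz} K.~H. Leung, B.~Schmidt, and M.~Zhao, ``Classification of circulant Butson matrices of order $p^2$,'' arXiv:2611.39328, 2026.
\end{thebibliography}

\section*{Appendix}

Here we justify the properties listed in Section~\ref{sec:prelim}. The facts about cyclotomic fields may be found in~\cite[Chs.~1--2]{washington}.

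\begin{enumerate}
\item If $d$ is a power of a prime $q$, then $(1-\eta)^{\varphi(d)}$ is a unit multiple of $q$. If $d$ has two distinct prime factors, then $1-\eta$ is a unit.

\item Evaluating $(z^n-1)/(z-1)$ at $z=1$ shows that the product of the numbers $1-\eta$ is $n$.

\item If $v(x-1)>0$, then $v(x)=0$. Now use $xy-1=x(y-1)+(x-1)$ and $x^{-1}-1=-(x-1)/x$.

\item Complex conjugation is a field automorphism, so $v^*$ is a $p$-valuation. If $|x|=1$, then $v^*(x-1)=v(x^{-1}-1)$, and property~3 applies.

\item The ring of integers of $\Q(\eta)$ is $\Z[\eta]$, and it has only one prime above $p$. Thus all $p$-valuations agree on $\Q(\eta)$. The quotient $x/y$ is integral at this prime by hypothesis, and at every other prime because $y$ is a unit there.

\item The root of unity $\theta^N$ has order $K$, so $\Z[\theta^N]=\Z[\zeta]$. The listed powers of $\theta$ therefore span $\Z[\theta]$ over $\Z[\zeta]$. They are independent because $[\Q(\theta):\Q(\zeta)]=N$.

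\item The ramification index of $p$ in $\Q(\zeta,\chi)$ is $\varphi(K)$.

\item The Galois group of a cyclotomic field is abelian, so every automorphism commutes with complex conjugation. All conjugates of the given algebraic integer therefore have absolute value one, and Kronecker's theorem applies.
\end{enumerate}

\end{document}
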